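\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,stmaryrd,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\Solve}{\textnormal{\textsc{Solve}}}

\begin{document}

\title{Normal-order reduction grammars by symbolic evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bendkowski proved that the $SK$-combinators which normalize in exactly $n$ normal-order steps are generated by an unambiguous regular tree grammar, computable from $n$, whose non-terminals stand for the class of all combinators and the classes normalizing in $0,\ldots,n$ steps. We give a short, self-contained proof of this theorem. The productions are obtained by evaluating terms with variables, using four rules whose termination and correctness follow from one induction. We recover the closed forms of the associated generating functions. Our grammars have exponentially bounded size, where the earlier construction came with a primitive recursive bound.
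\end{abstract}

\maketitle

\section{Introduction}

It is undecidable whether a term of combinatory logic has a normal form. If it has one, then normal-order reduction finds it, by the standardization theorem of Curry and Feys~\cite{CF}. The normalizing combinators therefore fall into classes $R_0,R_1,\ldots$ according to the number of normal-order steps they need, and one can study them class by class.

Bendkowski~\cite{B16} showed how to compute an unambiguous regular tree grammar for each $R_n$. Its only non-terminals are $R_0,\ldots,R_n$ and a symbol $\C$ for arbitrary combinators, and this restricted form yields closed expressions for the generating functions. Bendkowski, Grygiel and Zaionc~\cite{BGZ17} used these grammars to prove that $R_n$ has positive asymptotic density for each $n\geq1$.

The construction in~\cite{B16} runs reduction backwards, deriving the productions of $R_{n+1}$ from those of $R_n$. Undoing a step $S\,u\,v\,w\to u\,w\,(v\,w)$ means reconciling two descriptions of $w$, so languages of productions must be intersected without creating ambiguity. This calls for a rewriting order on trees, mesh sets, rewriting sets and a tree potential, followed by separate proofs of soundness, completeness and unambiguity. The later treatment of explicit substitutions in~\cite{B18} keeps the backward scheme and computes the intersections by a procedure modelled on unification.

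In this paper we run reduction forwards, on terms with variables. A duplicated argument is then just a repeated variable, and no intersection is needed. When evaluation reaches a variable applied to an argument, we branch on the head and the number of arguments of its value. When only bare variables remain, the number of steps is a linear form in their step counts, and the solutions of one linear equation are the productions. The branches exclude each other, which gives unambiguity. The result is Theorem~\ref{th:main}, the main theorem of~\cite{B16} with the same non-terminals and the same form of productions.

Instantiating a variable only when evaluation demands it is an old idea, known as narrowing~\cite{Slagle} or driving~\cite{Turchin}. The closest version is the needed narrowing of Antoy, Echahed and Hanus~\cite{AEH}, which also produces disjoint answers. From~\cite{B16} we take the division into short and long terms, the statement of Lemma~\ref{lem:length} (deduced there from the finished grammars), and the passage from grammars to generating functions. No result of these papers is assumed.

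Sections~\ref{sec:cl} and~\ref{sec:rtg} fix the notation, and Section~\ref{sec:algorithm} describes the algorithm. The main theorem is proved in Sections~\ref{sec:solve} and~\ref{sec:main}. Sections~\ref{sec:gf} and~\ref{sec:bound} then treat the generating functions and the size of the grammars.

\subsection{Combinatory logic}\label{sec:cl}
\emph{Terms} are built from $S$, $K$ and variables by application, which associates to the left. A \emph{combinator} is a term without variables. The \emph{size} $|t|$ counts the applications in $t$. Each term can be written uniquely as $t=h\,t_1\ldots t_m$, where the \emph{head} $h$ is $S$, $K$ or a variable. We call $t_1,\ldots,t_m$ the \emph{arguments} of $t$ and $\ell(t)=m$ its \emph{length}. The letter $X$ stands for $S$ or $K$.

A term $t$ is \emph{long} if it has one of the following two forms, and then $t'$ denotes its head reduct:
\begin{align*}
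t&=K\,u\,v\,t_3\ldots t_m, & t'&=u\,t_3\ldots t_m,\\
t&=S\,u\,v\,w\,t_4\ldots t_m, & t'&=u\,w\,(v\,w)\,t_4\ldots t_m.
\end{align*}
The other terms with head $S$ or $K$, namely $S$, $K$, $S\,u$, $K\,u$ and $S\,u\,v$, are \emph{short}. Substitution for variables preserves both kinds of terms and commutes with $t\mapsto t'$.

For a combinator $t$, let $\nu(t)\in\mathbb{N}\cup\{\infty\}$ be the number of normal-order (leftmost outermost) steps that $t$ takes to normalize. This strategy sends a long combinator $t$ to $t'$. A short combinator stays short while its arguments are normalized one after another. Hence
\begin{equation}\label{eq:nu}
\nu(t)=\begin{cases}
1+\nu(t') & \text{if $t$ is long,}\\
\nu(t_1)+\cdots+\nu(t_m) & \text{if $t=X\,t_1\ldots t_m$ is short.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:length}
Every combinator $t$ satisfies $\ell(t)\leq 2\nu(t)+2$.
\end{lemma}

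\begin{proof}
We may assume that $\nu(t)$ is finite and use induction on it. If $t$ is short, then $\ell(t)\leq2$. If $t$ is long, then $\ell(t)\leq\ell(t')+2\leq 2\nu(t')+4=2\nu(t)+2$.
\end{proof}

\subsection{Regular tree grammars}\label{sec:rtg}
\emph{Trees} are built by application from $S$, $K$ and the non-terminals $\C,R_0,R_1,\ldots$. A \emph{regular tree grammar} (see~\cite{TATA}) has a non-terminal as its axiom and finitely many productions $N\to\beta$, where $N$ is a non-terminal and $\beta$ is a tree. It is \emph{unambiguous} if no combinator has two derivations. As usual, we identify derivations that differ only in the order in which non-terminals are rewritten.

Independently of any grammar, each tree $\beta$ has an \emph{intended language} $\sem{\beta}$. We let $\sem{\C}$ be the set of all combinators and put
\[
\sem{X}=\{X\},\qquad \sem{R_i}=\{t:\nu(t)=i\},\qquad
\sem{\beta\,\gamma}=\{t\,u: t\in\sem{\beta},\ u\in\sem{\gamma}\}.
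\]
A set $B$ of trees \emph{partitions} a set $A$ of combinators if $A$ is the disjoint union of the sets $\sem{\beta}$ for $\beta\in B$.

\section{Algorithm}\label{sec:algorithm}

\subsection{Goals}
By~\eqref{eq:nu}, evaluating one term may lead to evaluating several, so we work with lists. A \emph{goal} $(\alpha,P,n)$ consists of
\begin{enumerate}[(i)]
\item a term $\alpha$ in which no variable occurs twice,
\item a finite list $P$ of terms, all of whose variables occur in $\alpha$, and
\item a natural number $n$.
\end{enumerate}
Variables may be repeated in $P$. Informally, $\alpha$ records what is known about the input, $P$ lists the terms still to be normalized, and $n$ is the number of steps still to be spent. The goal describes the set
\[
[\alpha,P,n]=\Big\{\alpha\sigma:\ \sum_{p\in P}\nu(p\sigma)=n\Big\},
\]
where $\sigma$ ranges over the assignments of combinators to the variables of $\alpha$. Note that $\alpha\sigma$ determines $\sigma$.

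Let $Q_n$ be the finite set of \emph{shapes}
\[
X\,y_1\ldots y_m,\qquad X\in\{S,K\},\quad 0\leq m\leq 2n+2,
\]
where $y_1,\ldots,y_m$ are distinct variables, chosen fresh at each use. A combinator of length at most $2n+2$ is an instance of exactly one shape in $Q_n$.

\subsection{Solving goals}
The procedure $\Solve(\alpha,P,n)$ returns a set of trees. If every entry of $P$ is a variable, in particular if $P$ is empty, it applies the following rule.

\begin{description}
\item[Label] Let $V$ be the set of variables in $P$, and let $c_x\geq1$ count the occurrences of $x\in V$ in $P$. For each solution $(i_x)_{x\in V}$ of
\[
\sum_{x\in V}c_x\,i_x=n
\]
in natural numbers, form a tree from $\alpha$ by replacing each $x\in V$ with $R_{i_x}$ and every other variable with $\C$. Return the set of these trees.
\end{description}

Otherwise, let $p$ be the first entry of $P$ that is not a variable. Exactly one of the next three rules applies.

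\begin{description}
\item[Split] If $p$ is short, replace this entry by the arguments of $p$ and solve the resulting goal.
\item[Reduce] If $p$ is long and $n=0$, return $\emptyset$. If $p$ is long and $n>0$, replace this entry by $p'$, replace $n$ by $n-1$, and solve the resulting goal.
\item[Expand] If $p=x\,t_1\ldots t_k$ with $x$ a variable and $k\geq1$, return
\[
\bigcup_{q\in Q_n}\Solve\big(\alpha[x:=q],\,P[x:=q],\,n\big).
\]
\end{description}

Each recursive call is again made on a goal. For Expand this holds because $x$ occurs once in $\alpha$ and the variables of $q$ are fresh.

\subsection{Reduction grammars}
Put
\[
B_n=\bigcup_{q\in Q_n}\Solve\big(q,(q),n\big).
\]
The $n$th \emph{reduction grammar} has the axiom $R_n$ and the productions
\[
\C\to S\mid K\mid \C\,\C,\qquad\qquad R_i\to\beta\quad(0\leq i\leq n,\ \beta\in B_i).
\]

\begin{example}\label{ex:one}
Take $n=1$ and $q=S\,y_1\,y_2\,y_3$. Reduce leaves the list $(y_1\,y_3\,(y_2\,y_3))$ and no steps to spend, so a branch fails as soon as it meets a long entry. When $y_1$ is expanded, only $y_1:=S$ survives, and Split gives $(y_3,\ y_2\,y_3)$. When $y_2$ is expanded, only $S$, $K$ and $S\,y_4$ survive. Split and Label then return
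\[
S\,S\,S\,R_0,\qquad S\,S\,K\,R_0,\qquad S\,S\,(S\,R_0)\,R_0.
\]
The remaining long shapes contribute
\[
K\,R_0\,\C,\quad K\,S\,\C\,R_0,\quad K\,K\,\C\,R_0,\quad K\,(S\,R_0)\,\C\,R_0,\quad K\,S\,\C\,R_0\,R_0,
\]
and the short ones $S\,R_1$, $K\,R_1$, $S\,R_0\,R_1$ and $S\,R_1\,R_0$. These are the twelve productions of $R_1$ in~\cite{B16}.
\end{example}

\section{Analysis}\label{sec:analysis}

\subsection{Termination and correctness of \textsc{Solve}}\label{sec:solve}
Call a variable $x$ \emph{applied} in $P$ if some entry of $P$ has a subterm of the form $x\,t$. Let $a(P)$ be the number of distinct applied variables. Expand may enlarge the terms in $P$, but it lowers $a(P)$, and this is why the procedure stops.

\begin{lemma}\label{lem:solve}
On every goal, $\Solve(\alpha,P,n)$ terminates and returns a finite set of trees that partitions $[\alpha,P,n]$.
\end{lemma}

\begin{proof}
We use lexicographic induction on $(n,a(P),s(P))$, where $s(P)$ is the total number of leaves in the entries of $P$.

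\emph{Label.} The condition on $\sigma$ reads $\sum_{x\in V}c_x\,\nu(x\sigma)=n$. Group the assignments satisfying it by the values $i_x=\nu(x\sigma)$, $x\in V$. The possible values are the finitely many solutions listed by the rule. Since no variable occurs twice in $\alpha$, the terms $\alpha\sigma$ of one group form exactly the intended language of the corresponding tree. These languages are disjoint because $\alpha\sigma$ determines $\sigma$.

\emph{Split.} By~\eqref{eq:nu}, the new goal describes the same set. The number $n$ is unchanged, $a(P)$ does not grow, and $s(P)$ drops by one.

\emph{Reduce.} By~\eqref{eq:nu}, we have $\nu(p\sigma)=1+\nu(p'\sigma)$ for all $\sigma$. So the set is empty if $n=0$. Otherwise the new goal describes the same set, and $n$ drops.

\emph{Expand.} If $\alpha\sigma\in[\alpha,P,n]$, then Lemma~\ref{lem:length} gives
\[
\ell(x\sigma)\leq\ell(p\sigma)\leq2\nu(p\sigma)+2\leq2n+2.
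\]
Thus $x\sigma$ is an instance of exactly one $q\in Q_n$. Grouping the assignments by $q$ shows that $[\alpha,P,n]$ is the disjoint union of the sets $\big[\alpha[x:=q],P[x:=q],n\big]$. In $P[x:=q]$ the applied variable $x$ has disappeared, the variables of $q$ occur only as arguments of $S$ or $K$, and the other variables are applied exactly if they were before. So $n$ is unchanged and $a(P)$ drops by one.

In the last three cases the induction hypothesis applies to every recursive call, and the claim follows.
\end{proof}

\subsection{Soundness, completeness and unambiguity}\label{sec:main}
We first check that the grammars have the form required in~\cite{B16}.

\begin{prop}\label{prop:form}
The short shapes contribute to $B_n$ the trees $S\,R_n$, $K\,R_n$ and $S\,R_i\,R_{n-i}$ for $0\leq i\leq n$, together with $S$ and $K$ if $n=0$. In a tree contributed by a long shape, the indices of all occurrences of symbols $R_i$ add up to less than $n$. No tree in $B_n$ is a bare non-terminal or contains a non-terminal applied to an argument.
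\end{prop}

\begin{proof}
A short shape is handled by Split followed by Label, which gives the trees listed. For a long shape the first rule is Reduce, so Label can only be reached with a number smaller than $n$, and that number bounds $\sum_x i_x$. Finally, $\alpha$ starts as a shape and changes only when a shape is substituted for a variable. Its head is therefore $S$ or $K$, and none of its variables is applied.
\end{proof}

\begin{theorem}[Main theorem]\label{th:main}
The $n$th reduction grammar is a regular tree grammar with non-terminals $\C,R_0,\ldots,R_n$, and it is computable from $n$. It is unambiguous and generates exactly the combinators that normalize in $n$ normal-order steps.
\end{theorem}

\begin{proof}
The first sentence follows from Lemma~\ref{lem:solve} and Proposition~\ref{prop:form}. The set $[q,(q),i]$ consists of the instances $t$ of $q$ with $\nu(t)=i$. By Lemma~\ref{lem:length}, $\sem{R_i}$ is the disjoint union of these sets over $q\in Q_i$, so by Lemma~\ref{lem:solve} it is partitioned by $B_i$. Also $\{S,K,\C\,\C\}$ partitions $\sem{\C}$. Thus, for each non-terminal $N$, the right-hand sides of its productions partition $\sem{N}$.

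We show by induction on $|t|$, for all $N$ at once, that a combinator $t$ has one derivation from $N$ if $t\in\sem{N}$, and none otherwise. A derivation starting with $N\to\beta$ consists of a match of $t$ against $\beta$, which is unique if it exists, and of derivations of the subterms matched by the non-terminals of $\beta$. These subterms are proper, as $\beta$ is not a bare non-terminal. By induction, there is one such derivation if $t\in\sem{\beta}$, and none otherwise. Summing over the productions of $N$ proves the claim. The theorem is the case $N=R_n$.
\end{proof}

\subsection{Generating functions}\label{sec:gf}
Let $C(z)$ and $R_n(z)$ be the sums of $z^{|t|}$ over $\sem{\C}$ and $\sem{R_n}$, respectively. The productions of $\C$ and $R_0$ give $C(z)=2+zC(z)^2$ and $R_0(z)=2+2zR_0(z)+z^2R_0(z)^2$. The power series solutions, known from~\cite{BGZ15}, are
\[
C(z)=\frac{1-\sqrt{1-8z}}{2z},\qquad R_0(z)=\frac{1-2z-\sqrt{1-4z-4z^2}}{2z^2}.
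\]
For a tree $\beta$, let $\beta(z)$ be the product of a factor $z$ for each application, a factor $C(z)$ for each leaf $\C$, and a factor $R_i(z)$ for each leaf $R_i$. This is the generating function of $\sem{\beta}$.

\begin{theorem}
For $n\geq1$,
\[
R_n(z)=\frac{1}{\sqrt{1-4z-4z^2}}\sum_{\beta}\beta(z),
\]
where $\beta$ runs over the trees in $B_n$ that do not contain $R_n$. Consequently, every $R_n(z)$ has a computable closed form in $\mathbb{Q}\big(z,\sqrt{1-8z},\sqrt{1-4z-4z^2}\big)$.
\end{theorem}

\begin{proof}
As $B_n$ partitions $\sem{R_n}$, we have $R_n(z)=\sum_{\beta\in B_n}\beta(z)$. By Proposition~\ref{prop:form}, the trees containing $R_n$ are $S\,R_n$, $K\,R_n$, $S\,R_0\,R_n$ and $S\,R_n\,R_0$. They contribute $(2z+2z^2R_0(z))R_n(z)$, and $1-2z-2z^2R_0(z)=\sqrt{1-4z-4z^2}$. This proves the formula, and the closed forms follow by induction on $n$.
\end{proof}

\subsection{Upper bound}\label{sec:bound}
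The quantity $a(P)$ also controls the size of the output.

\begin{theorem}
Every tree in $B_n$ has at most $3n+2$ applications, and $|B_n|<6^{7n+6}$.
\end{theorem}

\begin{proof}
Let $e(P)=\sum_{p\in P}\max(\ell(p)-2,0)$, and give a goal $(\alpha,P,n)$ the weight
\[
|\alpha|+3n+a(P)-e(P).
\]
No recursive call increases the weight.
\begin{enumerate}[(i)]
\item Split removes an entry of length at most $2$, so $e$ does not drop. Nor does $a$ grow.
\item Reduce lowers $3n$ by $3$. If $p=K\,u\,v\ldots$, then only $u$ can become a new applied variable, and $\ell(p')\geq\ell(p)-2$. If $p=S\,u\,v\,w\ldots$, then only $u$ and $v$ can, and $\ell(p')\geq\ell(p)-1$. Either way, $a-e$ grows by at most $3$.
\item Expand, with a shape of length $m$, raises $|\alpha|$ by $m$ and lowers $a$ by $1$. The length of $p$ goes from $k\geq1$ to $k+m$ and no other length drops, so $e$ grows by at least $m-1$.
\end{enumerate}
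For a shape $q$ of length $m$, the goal $(q,(q),n)$ has weight $m+3n-\max(m-2,0)\leq3n+2$. When Label is reached we have $a=e=0$, so the size $|\alpha|$ of the returned trees is at most the weight. This proves the first claim.

Now write a tree of $B_n$ in prefix notation, spelling $R_i$ as the letter $R$ followed by $i$ primes. The tree has at most $6n+5$ nodes, and by Proposition~\ref{prop:form} it needs at most $n$ primes. We obtain a word of length at most $7n+5$ over six letters (application, $S$, $K$, $\C$, $R$ and the prime) which determines the tree. There are fewer than $6^{7n+6}$ such words.
\end{proof}

\section{Conclusion}
The existence of unambiguous normal-order reduction grammars rests on the recurrence~\eqref{eq:nu}, the length bound of Lemma~\ref{lem:length}, and the fact that expanding an applied variable creates no new one. These give the main theorem of~\cite{B16} and its generating functions, with $2^{O(n)}$ productions in the $n$th grammar.

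Bendkowski asked for better estimates of the size of his grammars, and the values he computed, $5$, $12$, $75$, $625$, $5673,\ldots$, are consistent with exponential growth. Our bound concerns the grammars constructed here. They have the same productions as his for $n\leq1$. We have not proved that the productions agree for larger $n$, although the generated languages do.

\begin{thebibliography}{9}

\bibitem{AEH}
S.~Antoy, R.~Echahed and M.~Hanus.
A needed narrowing strategy.
\emph{Journal of the ACM}, 47(4):776--822, 2000.

\bibitem{B16}
M.~Bendkowski.
Normal-order reduction grammars.
arXiv:1603.01758, 2016.

\bibitem{B18}
M.~Bendkowski.
Towards the average-case analysis of substitution resolution in $\lambda$-calculus.
arXiv:1812.04452, 2018.

\bibitem{BGZ15}
M.~Bendkowski, K.~Grygiel and M.~Zaionc.
Asymptotic properties of combinatory logic.
In \emph{Theory and Applications of Models of Computation (TAMC 2015)}, pages 62--72. Springer, 2015.

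\bibitem{BGZ17}
M.~Bendkowski, K.~Grygiel and M.~Zaionc.
On the likelihood of normalization in combinatory logic.
\emph{Journal of Logic and Computation}, 2017. arXiv:1607.04908.

\bibitem{TATA}
H.~Comon, M.~Dauchet, R.~Gilleron, F.~Jacquemard, D.~Lugiez, C.~L\"oding, S.~Tison and M.~Tommasi.
\emph{Tree Automata Techniques and Applications}. Online book, 2007.

\bibitem{CF}
H.~B. Curry and R.~Feys.
\emph{Combinatory Logic}, volume~1. North-Holland, 1958.

\bibitem{Slagle}
J.~R. Slagle.
Automated theorem-proving for theories with simplifiers, commutativity, and associativity.
\emph{Journal of the ACM}, 21(4):622--642, 1974.

\bibitem{Turchin}
V.~F. Turchin.
The concept of a supercompiler.
\emph{ACM Transactions on Programming Languages and Systems}, 8(3):292--325, 1986.

\end{thebibliography}

\end{document}
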